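\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[Concavity property on complete K\"ahler manifolds]{Concavity property of minimal $L^2$ integrals on complete K\"ahler manifolds with optimal gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the concavity property of minimal $L^2$ integrals on complete K\"ahler manifolds, with a sharp remainder term, for every gain $c$ such that $c(s)e^{-s}\le 2c(t)e^{-t}$ whenever $t<s$. Up to null sets, this condition on an integrable gain is also necessary. By the same method we obtain an optimal $L^2$ extension theorem on complete K\"ahler manifolds, which answers a question of Ohsawa.
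\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic function $\varphi$, the multiplier ideal sheaf $\mathcal I(\varphi)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}$ integrable. Demailly conjectured that $\mathcal I(\varphi)=\bigcup_{\epsilon>0}\mathcal I((1+\epsilon)\varphi)$, and Guan-Zhou \cite{GZSOC} proved it. While sharpening the effective form of this result, Guan \cite{G19} found that the minimal $L^2$ integrals on sublevel sets are concave in a suitable parameter.

A gain $c$ was then introduced on Stein manifolds: smooth in \cite{G18,GM}, and measurable in \cite{GY}. Guan-Mi-Yuan \cite{GMY} proved the concavity for measurable gains on weakly pseudoconvex K\"ahler manifolds. In \cite{GMY2} they removed an assumption on the sublevel sets and allowed modules at boundary points. Vector bundles were treated by Xu-Zhou \cite{XZ} and by Guan-Mi-Yuan \cite{GMY5}. In all these results the manifold is weakly pseudoconvex outside a negligible set, and $c(t)e^{-t}$ is decreasing.

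In this article we replace weak pseudoconvexity by completeness, determine the gains for which the concavity holds, and find its sharp remainder term. We also extend the optimal $L^2$ extension theorem to complete K\"ahler manifolds.

\subsection{Concavity property on complete K\"ahler manifolds}

Let $M$ be a connected complex manifold of dimension $n$. We assume throughout:

\emph{Condition $(B)$.} There is a closed set $X\subset M$ of measure zero such that $M\setminus X$ carries a complete K\"ahler metric, and for every open $U\subset M$, each holomorphic function on $U\setminus X$ which lies in $L^2_{loc}(U)$ extends holomorphically to $U$.

Condition $(A)$ of \cite{GMY} implies $(B)$, because weakly pseudoconvex K\"ahler manifolds carry complete K\"ahler metrics \cite{D82}.

Let $E$ be a holomorphic vector bundle on $M$ with a smooth Hermitian metric. Let $\psi\not\equiv-\infty$ be plurisubharmonic on $M$. Let $\varphi$ be a measurable function such that $\varphi+\psi$ is quasi-plurisubharmonic and
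\begin{equation}\label{curv}
\ddb(\varphi+\psi)\ge\rho,\qquad \ii\Theta_E+\rho\otimes \mathrm{Id}_E\ge_{Nak}0
\end{equation}
for some continuous real $(1,1)$ form $\rho$. The setting of \cite{GMY} is that of the trivial line bundle and $\rho=0$. Pseudoeffective line bundles are also included.

Unless another degree is specified, \emph{form} means $E$-valued $(n,0)$ form. We write $|F|^2$ for the volume form $|F|^2_\omega dV_\omega$, which in this degree does not depend on the metric $\omega$. Fix $T\in[-\infty,+\infty)$, for instance $T=-\sup_M\psi$.

\begin{Definition}
Let $\Lambda\ge1$. A positive Borel function $c$ on $(T,+\infty)$ belongs to the class $\mathcal P_T^\Lambda$ if
$$c(s)e^{-s}\le\Lambda\, c(t)e^{-t}\quad\text{whenever } T<t<s.$$
\end{Definition}

Thus $c\in\mathcal P^1_T$ means that $c(t)e^{-t}$ is decreasing, while $\mathcal P_T^2$ contains, for example, every Borel function with values in $[1,2]$. Fix $T_1>T$ and put
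$$D_t=\{\psi<-t\},\qquad \|F\|_t^2=\int_{D_t}|F|^2e^{-\varphi}c(-\psi),\qquad h(t)=\int_{T_1}^tc(s)e^{-s}ds.$$
Let $Z_0\subset\{\psi=-\infty\}$. For each $z_0\in Z_0$ choose a germ $f_{z_0}\in\mathcal O(K_M\otimes E)_{z_0}$ and a submodule $\mathcal F_{z_0}$ of $\mathcal O(K_M\otimes E)_{z_0}$ containing $(\mathcal O(K_M\otimes E)\otimes\mathcal I(\varphi+\psi))_{z_0}$. Call a holomorphic form $F$ on $D_t$ \emph{admissible} if $(F,z_0)-f_{z_0}\in\mathcal F_{z_0}$ for all $z_0\in Z_0$. For $t\ge T$, the minimal $L^2$ integral is
$$G(t)=\inf\{\|F\|_t^2: F\text{ is admissible on }D_t\}\in[0,+\infty].$$

\begin{Theorem}[Main theorem]\label{main}
Let $c\in\mathcal P_T^\Lambda$ with $1\le\Lambda\le2$, and suppose that $G\not\equiv+\infty$. Then for each $t>T$, $G(t)$ is finite and is attained by a unique admissible form $F_t$. The function $G(h^{-1}(r))$ is concave, $\lim_{t\to T+0}G(t)=G(T)$, and $\lim_{t\to+\infty}G(t)=0$.

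More precisely, if $T<t_1<t_0<t_2$ and $h(t_0)=\theta h(t_1)+(1-\theta)h(t_2)$, then
\begin{equation}\label{strong}
G(t_0)-\theta G(t_1)-(1-\theta)G(t_2)\ge\Big(1-\frac\Lambda2\Big)\theta(1-\theta)\|F_{t_1}-F_{t_2}\|_{t_2}^2 .
\end{equation}
\end{Theorem}

Besides decreasing $c(t)e^{-t}$, the theorems of \cite{GMY,GMY2} require local positive lower bounds for $e^{-\varphi}c(-\psi)$ outside an analytic set. No such hypothesis is needed here. To our knowledge the remainder in \eqref{strong} is new even for $c\equiv1$ on a pseudoconvex domain. For modules at boundary points see Remark \ref{boundary}. We do not treat the more general singular metrics on bundles of higher rank considered in \cite{GMY5}.

\begin{Remark}\label{integrable}
If $0<G(t)<+\infty$ for some $t$, then $\int_{T_1}^{+\infty}c(s)e^{-s}ds<+\infty$, and $G(t)/\int_t^{+\infty}c(s)e^{-s}ds$ is increasing on $(T,+\infty)$. In particular, the optimal extension from sublevel sets (cf. \cite{XZ}) holds on complete K\"ahler manifolds.
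\end{Remark}

The necessary condition for linearity found in \cite{GMY}, and for partial linearity in \cite{BGY}, holds in the whole class $\mathcal P_T^2$.

\begin{Corollary}\label{linear}
In Theorem \ref{main}, let $T<t_1<t_2$ and suppose that $G(h^{-1}(r))$ is affine on $[h(t_1),h(t_2)]$. Then $F_t=F_{t_1}|_{D_t}$ for all $t\in[t_1,t_2]$, and every Borel function $a\ge0$ satisfies
$$\int_{D_{t_1}\setminus D_{t_2}}|F_{t_1}|^2e^{-\varphi}a(-\psi)=\frac{G(t_1)-G(t_2)}{h(t_2)-h(t_1)}\int_{t_1}^{t_2}a(t)e^{-t}dt.$$
\end{Corollary}

\subsection{Optimality of the class of gains}

Theorem \ref{main} has a converse, which can be tested on discs. The integrability assumed in it is the one that appears in Remark \ref{integrable}.

\begin{Theorem}\label{converse}
Let $c$ be a positive Borel function on $(T,+\infty)$ such that $\int_t^{+\infty}c(s)e^{-s}ds<+\infty$ for all $t>T$, and let $\Lambda\le2$. Suppose that \eqref{strong} holds for all data of the following kind: $M$ is a disc centered at $0$ (or $\mathbb C$ if $T=-\infty$), $E$ is trivial, $\psi$ is subharmonic and smooth on $M\setminus\{0\}$, $\sup\psi=-T$, $\psi(0)=-\infty$, $\varphi+\psi=\log|z|^2$, $Z_0=\{0\}$, $f_0=dz$ and $\mathcal F_0=z\mathcal O(K_M)_0$.

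Then $\Lambda\ge1$, and $c$ coincides almost everywhere with an element of $\mathcal P_T^\Lambda$.
\end{Theorem}

Up to null sets, then, concavity characterizes the class $\mathcal P^2_T$, and the largest possible coefficient $\frac12$ in \eqref{strong} characterizes the classical class $\mathcal P_T^1$.

\begin{Remark}\label{examples}
Neither ``complete'' nor ``K\"ahler'' can be omitted from condition $(B)$. The function $G(h^{-1}(r))$ can be strictly convex on a bounded domain in $\mathbb C^2$, and also on a weakly pseudoconvex non-K\"ahler threefold.
\end{Remark}

\subsection{Optimal $L^2$ extension on complete K\"ahler manifolds}

The $L^2$ extension theorem of Ohsawa-Takegoshi \cite{OT} was given its optimal constant by B\l ocki \cite{Bl} and Guan-Zhou \cite{GZ}, and by Zhou-Zhu \cite{ZZ} on weakly pseudoconvex K\"ahler manifolds. In 1995 Ohsawa asked the following (see the introduction of \cite{W}).

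\begin{Problem}[Ohsawa]\label{ohsawa}
Does the $L^2$ extension theorem from affine subspaces hold on bounded complete K\"ahler domains in $\mathbb C^n$?
\end{Problem}

Chen-Wu-Wang \cite{CWW} settled the case of extension from a point, and X.~Wang \cite{W} extended their result to line bundles over relatively compact complete K\"ahler domains in Stein manifolds. Theorem \ref{main} alone does not answer Problem \ref{ohsawa}, since it assumes $G\not\equiv+\infty$. For smooth hypersurfaces the next theorem supplies this finiteness, with the optimal bound.

\begin{Theorem}\label{extension}
Let $M$ be a connected complete K\"ahler manifold and $T\in\mathbb R$. Let $\zeta$ be a holomorphic function on $M$ with $|\zeta|^2<e^{-T}$ and $d\zeta\ne0$ on $S=\{\zeta=0\}$. Let $\varphi$ be plurisubharmonic on $M$, and let $c\in\mathcal P^1_T$ satisfy $\int_T^{+\infty}c(t)e^{-t}dt<+\infty$.

For every holomorphic $(n-1,0)$ form $f$ on $S$ with $\int_S|f|^2e^{-\varphi}<+\infty$, there is a holomorphic $(n,0)$ form $F$ on $M$ such that $F=f\wedge d\zeta$ at the points of $S$ and
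$$\int_M|F|^2e^{-\varphi}c(-\log|\zeta|^2)\le2\pi\Big(\int_T^{+\infty}c(t)e^{-t}dt\Big)\int_S|f|^2e^{-\varphi}.$$
\end{Theorem}

The disc shows that the constant is optimal. Taking $c\equiv1$, we get an affirmative answer to Problem \ref{ohsawa}.

\begin{Corollary}\label{domain}
Let $\Omega\subset\mathbb C^n$ be a bounded complete K\"ahler domain, $\varphi$ a plurisubharmonic function on $\Omega$, and $H$ an affine subspace of codimension $k$. Every $f\in\mathcal O(\Omega\cap H)$ with $\int_{\Omega\cap H}|f|^2e^{-\varphi}d\lambda<+\infty$ has a holomorphic extension $F$ to $\Omega$ with
$$\int_\Omega|F|^2e^{-\varphi}d\lambda\le\pi^k(\operatorname{diam}\Omega)^{2k}\int_{\Omega\cap H}|f|^2e^{-\varphi}d\lambda.$$
\end{Corollary}

Several tools below are borrowed. Multiplying a minimal solution by a quotient of two weights is the device of Berndtsson-Charpentier \cite{BC}, applied to $L^2$ extension by Chen \cite{Chen} and B\l ocki \cite{Bl}. The weights obtained by integrating $c(t)e^{-t}$ once and twice come from Guan-Zhou \cite{GZ}. Approximate solutions of $\db$, and the correction of a cut-off form by an equation of higher degree, go back to Demailly \cite{D82} (see also \cite{W}). Reading an extension from $\db(F/\zeta)$ follows Berndtsson \cite{Ber}. The additional ingredients are the decomposition in Proposition \ref{decomp}, which replaces the differentiation of $G$, and, in Section \ref{sec:ext}, a twisted estimate for the part of a non-closed $(n,1)$ form orthogonal to the closed forms.

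\section{Preparation}

From now on we write
$$\tau=-\psi,\qquad\phi=\varphi+\psi,\qquad w(t)=c(t)e^{-t},$$
so that $e^{-\varphi}c(-\psi)=w(\tau)e^{-\phi}$ almost everywhere. If $c\in\mathcal P_T^2$, then $w$ and $1/w$ are locally bounded. Forms defined on a sublevel set are extended by zero.

\subsection{$L^2$ method on complete K\"ahler manifolds}

The two lemmas of this subsection are proved in the appendix.

\begin{Lemma}\label{L2}
Let $t_1<t_2$ and $g_0$ be real numbers. Let $\gamma\ge0$ be a Borel function on $(t_1,+\infty)$ which vanishes on $(t_2,+\infty)$ and is bounded on $[t,+\infty)$ for each $t>t_1$. Put $g(t)=g_0+\int_t^{+\infty}(s-t)\gamma(s)ds$.

For $i=1,2$, let $s_i\in(t_1,t_2)$, let $b_i$ be a bounded real Borel function vanishing outside $(s_i,t_2]$, and put $\beta_i(t)=\int_{-\infty}^tb_i$. Let $A_i$ be a holomorphic form on $D_{s_i}$ with $\int_{D_{s_i}\setminus D_L}|A_i|^2e^{-\phi}<+\infty$ for all $L\in\mathbb R$. Set
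$$U=\sum_i\beta_i(\tau)A_i,\qquad \dot U=\sum_ib_i(\tau)A_i,\qquad C=\int_{D_{t_1}}\frac{|\dot U|^2}{\gamma(\tau)}e^{-\phi-g(\tau)},$$
where $0/0=0$. If $C<+\infty$, there is a holomorphic form $H$ on $D_{t_1}$ such that
$$\int_{D_{t_1}}|U-H|^2e^{-\phi-g(\tau)}\le C.$$
\end{Lemma}

In the second lemma the data need not be $\db$-closed.

\begin{Lemma}\label{projection}
Let $(M,\omega)$ be complete K\"ahler. Let $\Phi=\varphi+\Phi_0$, where $\varphi$ is locally bounded and plurisubharmonic, $\Phi_0$ is smooth, and $\ddb\Phi_0\ge\ii\,\bar\eta\wedge\eta$ for a bounded continuous $(0,1)$ form $\eta$. Let $P$ be the orthogonal projection onto $\ker\db$ in $L^2(M,\omega,e^{-\Phi})$. For $p\in\{1,2\}$ and every scalar $L^2$ form $\xi$ of type $(n,p-1)$, there is $u$ with
$$\db u=P(\eta\wedge\xi),\qquad\|u\|\le\|\xi\|.$$
\end{Lemma}

\subsection{Some properties of $G(t)$}

We first show that a holomorphic form is controlled by its values where $\psi$ is not too negative. This is why no lower bound for $e^{-\varphi}c(-\psi)$ is needed. The proof is a Cartan-type estimate.

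\begin{Lemma}\label{ball}
There is $C=C(n)$ with the following property. Let $A>0$, and let $v\le0$ be plurisubharmonic on $B(0,6)\subset\mathbb C^n$ with $v(y)\ge-A$ for some $|y|\le2$. Then every holomorphic function $u$ on $B(0,1)$ satisfies
$$|u(0)|^2\le C\int_{B(0,1)\cap\{v\ge-CA\}}|u|^2d\lambda.$$
\end{Lemma}

\begin{proof}
The letter $C$ denotes various constants depending only on $n$. By the mean value inequality on $B(y,3)$, the mean of $v$ on the unit ball, and hence on the unit sphere, is at least $-9^nA$. So $v(e)\ge-2\cdot9^nA$ for a set of unit vectors $e$ occupying at least half of the sphere.

Fix such an $e$ and put $v_e(z)=v(ze)$. The mean value inequality on $\{|z-1|<4\}$ gives $\int_{|z|<3}|v_e|\le CA$. Hence the restriction $\mu$ of the Riesz measure of $v_e$ to $\{|z|<2\}$ has mass at most $CA$. The function $v_e(z)-\int\log\frac{|z-a|}4d\mu(a)$ is harmonic on $\{|z|<2\}$, with $L^1$ norm at most $CA$. Therefore
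$$v_e(z)\ge-CA+\int\log\frac{\big|r-|a|\big|}4\,d\mu(a)\qquad(|z|=r\le1).$$
As a function of $r$, the last integral has $L^1(0,1)$ norm at most $CA$. So for $r$ in a subset of $(\frac12,1)$ of measure at least $\frac14$, we have $v_e\ge-CA$ on the whole circle $\{|z|=r\}$. Apply the mean value inequality to $|u(ze)|^2$ on these circles, and integrate in $r$ and $e$.
\end{proof}

\begin{Lemma}\label{local}
For $t\in\mathbb R$ and compact $K\subset M$, there are $L,C\in\mathbb R$ such that every holomorphic form $F$ on $D_t$ satisfies
$$\int_{K\cap D_t}|F|^2\le C\int_{D_t\setminus D_L}|F|^2e^{-\phi}.$$
\end{Lemma}

\begin{proof}
We may assume that $K=\overline{B(0,1)}$ in a chart which contains $\overline{B(0,4)}$ and on which $E$ is trivial. On $B(0,4)$, both $\psi$ and $\phi$ are bounded above by a constant $A_0$. Let $u$ be a coefficient of $F$, and put
$$\delta(x)=\tfrac12\min\{1,\operatorname{dist}(x,\overline{B(0,4)}\setminus D_t)\}.$$
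For $x\in K\cap D_t$ there is $y$ with $|y-x|\le2\delta(x)$ and $\psi(y)\ge-A_1$, where $A_1$ is independent of $x$. If $\delta(x)<\frac12$, take a nearest point outside $D_t$. Otherwise use $\psi\in L^1(B(0,2))$.

Lemma \ref{ball}, applied to $\psi(x+\delta(x)z)-A_0$, gives constants $C,L$ with
$$|u(x)|^2\le C\delta(x)^{-2n}\int_{B(x,\delta(x))\setminus D_L}|u|^2d\lambda.$$
If $z\in B(x,\delta(x))$, then $z\in D_t$ and $\frac12\delta(x)\le\delta(z)\le\frac32\delta(x)$. So for fixed $z$, the integral of $\delta(x)^{-2n}$ over these $x$ is bounded by a dimensional constant. Integrate in $x$ and use Fubini's theorem.
\end{proof}

\begin{Lemma}\label{minimizer}
Let $c\in\mathcal P_T^2$. If $t>T$ and $G(t)<+\infty$, then $G(t)$ is attained by a unique admissible $F_t$, and every admissible $F$ with $\|F\|_t<+\infty$ satisfies
\begin{equation}\label{pyth}
\|F\|_t^2=G(t)+\|F-F_t\|_t^2.
\end{equation}
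Moreover, $G$ is decreasing, $\lim_{t\to T+0}G(t)=G(T)$, and $\lim_{t\to+\infty}G(t)=0$ unless $G\equiv+\infty$.
\end{Lemma}

\begin{proof}
Since $w\ge w(L)/2$ on $(T,L]$, Lemma \ref{local} shows that $\|\cdot\|_t$ dominates the sup norm on compact subsets of $D_t$. Hence the holomorphic forms of finite norm make up a Hilbert space. Submodules of $\mathcal O_{z_0}^q$ are closed under uniform convergence near $z_0$ \cite{GR}, so the admissible forms are a closed affine subspace. This gives $F_t$ and \eqref{pyth}.

Restriction shows that $G$ decreases, and dominated convergence gives the limit at $+\infty$. Suppose that $\ell=\lim_{t\to T+0}G(t)$ is finite. Then a subsequence of the $F_t$ converges locally uniformly on $D_T$ to an admissible form, and Fatou's lemma gives $G(T)\le\ell$.
\end{proof}

\section{Proofs of Theorem \ref{main}, Remark \ref{integrable} and Corollary \ref{linear}}

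\subsection{A decomposition of holomorphic forms}

\begin{Proposition}\label{decomp}
Let $c\in\mathcal P_T^2$, let $t_1,t_0,t_2,\theta$ be as in Theorem \ref{main}, and put $m=\inf_{(t_1,t_2]}w>0$. Let $F$ be a holomorphic form on $D_{t_0}$ with $\|F\|_{t_0}<+\infty$. Then there are holomorphic forms $H_1$ on $D_{t_1}$ and $H_2$ on $D_{t_2}$ such that
$$F=\theta H_1+(1-\theta)H_2\ \text{ on }D_{t_2},\qquad\int_{D_{t_2}}|H_1-H_2|^2e^{-\phi}<+\infty,$$
and
\begin{equation}\label{three}
\theta\|H_1\|_{t_1}^2+(1-\theta)\|H_2\|_{t_2}^2+\theta(1-\theta)\int_{D_{t_2}}|H_1-H_2|^2(2m-w(\tau))e^{-\phi}\le\|F\|_{t_0}^2.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: the auxiliary functions.} Put $\kappa=\theta^{-1}w\,\mathbb I_{(t_0,t_2]}$, and for $t>t_1$,
$$W(t)=\int_{t_1}^{\min\{t,t_2\}}w,\qquad N(t)=\int_{t_1}^t\kappa,\qquad V(t)=\int_{t_1}^t(W-N).$$
By the definition of $\theta$ we have $N(t_2)=W(t_2)$. Thus $V'=W-N$ is positive on $(t_1,t_2)$ and vanishes on $[t_2,+\infty)$.

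On $(t_1,t_2)$ we have $(W^2-\theta N^2)'=2wV'$ almost everywhere. The hypothesis $c\in\mathcal P^2_T$ now gives, for every $t\in(t_1,t_2]$,
\begin{equation}\label{key}
W(t)^2-\theta N(t)^2=\int_{t_1}^t2w(s)V'(s)ds\ge w(t)V(t).
\end{equation}
The same identity at $t=t_2$ gives
\begin{equation}\label{inner}
(1-\theta)W(t_2)^2\ge2mV(t_2).
\end{equation}
On $(t_1,t_2]$ define
$$\Delta=(V')^2-V(w-\kappa),\qquad B=\kappa V-NV'.$$
On $(t_1,t_0]$ we have $B=0$, and $\Delta\ge0$ by \eqref{key}. On $(t_0,t_2]$ we have $\Delta\ge(\theta^{-1}-1)mV(t_0)>0$. So $g=-\log V$ has the form required in Lemma \ref{L2}, with $\gamma=\Delta/V^2$ on $(t_1,t_2]$.

\emph{Step 2: a minimal solution.} Put $\beta=N/W$. Apply Lemma \ref{L2} to the single term $\beta(\tau)F$, with $\gamma=\mathbb I_{(t_1,t_2]}$. The corresponding $g$ is bounded, so $\beta(\tau)F$ differs from a holomorphic form on $D_{t_1}$ by an element of $L^2(D_{t_1},e^{-\phi})$.

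Fix $t'\in(t_1,t_0)$ and put $q(t)=(W/V)(\max\{t,t'\})$. This function is Lipschitz and lies between two positive constants. Let $\mathcal A$ be the closed subspace of holomorphic forms in $L^2(D_{t_1},V(\tau)e^{-\phi})$. Choose a holomorphic form $H$ on $D_{t_1}$ such that $\beta(\tau)F-H$ is square integrable and orthogonal to $\mathcal A$ for the equivalent weight $(qV)(\tau)e^{-\phi}$. Then
$$Q=q(\tau)\big(\beta(\tau)F-H\big)$$
is orthogonal to $\mathcal A$ for the weight $V(\tau)e^{-\phi}$.

We omit the argument $\tau$ from now on. Apply Lemma \ref{L2}, with $g=-\log V$, to
$$U=Q+q(t')H=\frac NVF+\big(q(t')-q\big)H.$$
Here $s_1=t_0$ and $s_2=t'$. The Borel representatives $b_1,b_2$ of the derivatives are given by the quotient rule, with $W'=w$ and $N'=\kappa$. Writing $d=F-H$, we obtain on $D_{t'}\setminus D_{t_2}$
$$VQ=Nd-V'H,\qquad V^2\dot U=Bd+\Delta H,$$
and $\dot U=0$ elsewhere. The constant $C$ of the lemma is finite by Step 1. The lemma says that $Q$ is within distance $\sqrt C$ of a holomorphic form, which must then belong to $\mathcal A$. Since $Q\perp\mathcal A$,
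\begin{equation}\label{poincare}
\int_{D_{t_1}}|Q|^2Ve^{-\phi}\le\int_{D_{t'}\setminus D_{t_2}}\frac{|Bd+\Delta H|^2}{V\Delta}e^{-\phi}<+\infty.
\end{equation}

\emph{Step 3: a pointwise identity.} Where $t_0<\tau\le t_2$, expanding the squares gives
\begin{align*}
\frac{|Bd+\Delta H|^2}{V\Delta}-\frac{|Nd-V'H|^2}V
&=(\kappa-w)|H|^2+2\kappa\operatorname{Re}\langle d,H\rangle+\frac{B^2-N^2\Delta}{V\Delta}|d|^2\\
&=\kappa|F|^2-w|H|^2-\frac{\kappa\,(W^2-\theta N^2-wV)}\Delta|d|^2 .
\end{align*}
By \eqref{key} this is at most $\kappa|F|^2-w|H|^2$. Where $t'<\tau\le t_0$, the left side equals $-w|H|^2$, even if $\Delta=0$. On $D_{t_2}$ we have $|Q|^2V=W(t_2)^2V(t_2)^{-1}|d|^2$. Thus \eqref{poincare} and \eqref{inner} yield
\begin{equation}\label{basic}
\int_{D_{t'}\setminus D_{t_2}}|H|^2we^{-\phi}+\frac{2m}{1-\theta}\int_{D_{t_2}}|F-H|^2e^{-\phi}\le\frac1\theta\int_{D_{t_0}\setminus D_{t_2}}|F|^2we^{-\phi}.
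\end{equation}

\emph{Step 4: letting $t'\to t_1$.} By Lemma \ref{local}, $F\in L^2_{loc}(M)$. Hence, as $t'\to t_1$, \eqref{basic} bounds $H$ in $L^2$ on each compact subset of $D_{t_1}$. Montel's theorem and Fatou's lemma give a holomorphic form $H_1$ on $D_{t_1}$ satisfying \eqref{basic} with $t'=t_1$.

Define $H_2=(F-\theta H_1)/(1-\theta)$ on $D_{t_2}$. Then $H_1-F=(1-\theta)(H_1-H_2)$ and
$$\theta|H_1|^2+(1-\theta)|H_2|^2-\theta(1-\theta)|H_1-H_2|^2=|F|^2.$$
Integrate this identity over $D_{t_2}$ against $we^{-\phi}$, and add $\theta$ times \eqref{basic}. The result is \eqref{three}.
\end{proof}

\subsection{A proof of Theorem \ref{main}}

In Proposition \ref{decomp}, the forms $H_i-F$ lie in $L^2(D_{t_2},e^{-\phi})$. So $H_1$ and $H_2$ are admissible whenever $F$ is. Also $w(\tau)\le\Lambda m\le2m$ on $D_{t_2}$, so each term in \eqref{three} is nonnegative.

Given $t_1>T$, choose $t_0>t_1$ with $G(t_0)<+\infty$. Then \eqref{three} shows that $G(t_1)<+\infty$. Lemma \ref{minimizer} now gives the minimizers and the two limits.

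To prove \eqref{strong}, take $F=F_{t_0}$ and let $\mathcal D$ be the left side of \eqref{strong}. By \eqref{three} and \eqref{pyth},
\begin{equation}\label{defect}
\begin{split}
\mathcal D\ge{}&\theta\|F_{t_1}-H_1\|_{t_1}^2+(1-\theta)\|H_2-F_{t_2}\|_{t_2}^2\\
&+\theta(1-\theta)\int_{D_{t_2}}|H_1-H_2|^2(2m-w)e^{-\phi}.
\end{split}
\end{equation}
We use twice the inequality $a|x|^2+b|y|^2\ge\frac{ab}{a+b}|x+y|^2$, first with $(a,b)=(\theta,1-\theta)$ and then with $(a,b)=(w,2m-w)$. This gives
$$\mathcal D\ge\theta(1-\theta)\int_{D_{t_2}}|F_{t_1}-F_{t_2}|^2\Big(1-\frac w{2m}\Big)we^{-\phi}.$$
Since $w\le\Lambda m$ on $D_{t_2}$, we obtain \eqref{strong}, and with it the concavity. \qed

\begin{Remark}\label{boundary}
Concavity follows from \eqref{three} without using minimizers. It therefore holds for any side condition that is unaffected by a change of the form which lies in $L^2(D_t,e^{-\phi})$ for some $t$. This includes the modules at boundary points of \cite{GMY2}, where $\psi$ is replaced by $\psi-\log|u|^2$ with $u$ holomorphic. Indeed, $M\setminus\{u=0\}$ again satisfies $(B)$, as one sees by adding $\ddb|u|^{-2}$ to the metric.
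\end{Remark}

\subsection{A proof of Remark \ref{integrable}}

A nonnegative concave function on a half-line $(r_0,+\infty)$ is increasing. Since $G$ is positive somewhere in $(T,+\infty)$ and tends to $0$, we must have $h(+\infty)<+\infty$. Then $G$ is a concave function of $h(+\infty)-h(t)$ which tends to $0$ at the origin, and the monotonicity of the quotient follows. \qed

\subsection{A proof of Corollary \ref{linear}}

We may assume $G(t_1)>0$. Then $w$ is integrable near $+\infty$, and $c\in\mathcal P_T^2$ forces $w\to0$ there.

Let $t_1<t_0<t\le t_2$. For this triple the left side of \eqref{defect} is zero, so $H_1=F_{t_1}$ and $H_2=F_t$. Since $w(\tau)<2m$ near $Z_0$, we conclude that
\begin{enumerate}
\item[(i)] $F_{t_0}=\theta F_{t_1}+(1-\theta)F_t$ on $D_t$;
\item[(ii)] $F_t=F_{t_1}$ near $Z_0$.
\end{enumerate}
Let $x\in D_t$. If the component of $D_{t_1}$ containing $x$ misses $Z_0$, then $F_{t_1}$ and $F_t$ vanish near $x$ by minimality. Otherwise, join $x$ to $Z_0$ by a path in $D_{t_1}$. The path lies in $D_{t_0}$ when $t_0$ is close to $t_1$. By (ii), with $t_0$ in place of $t$, and the identity theorem, $F_{t_0}=F_{t_1}$ near $x$. Then (i) gives $F_t=F_{t_1}$ near $x$.

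Consequently the image under $\tau$ of the measure $|F_{t_1}|^2e^{-\varphi}c(\tau)$ gives mass $G(t_1)-G(t)$ to $(t_1,t]$. On $(t_1,t_2]$ it is thus $\frac{G(t_1)-G(t_2)}{h(t_2)-h(t_1)}w(t)dt$. Integrate $a/c$ against it. \qed

\section{Proofs of Theorem \ref{converse} and Remark \ref{examples}}

\subsection{A proof of Theorem \ref{converse}}

Let $t_*<s$ be Lebesgue points of $w$. We shall show that
\begin{equation}\label{goal}
w(s)\le\Lambda w(t_*).
\end{equation}

\emph{Step 1: a perturbation of a radial example.} Fix a smooth function $\Xi$ on $\mathbb R$ with $\Xi=0$ on $(-\infty,0]$, $\Xi''>0$ on $(0,+\infty)$ and $\Xi'\le1$. For $\lambda,\epsilon>0$ put
$$Y(t)=\lambda t+\Xi\big((t-s)/\epsilon\big).$$
Being positive and integrable, $w$ is not almost everywhere constant on $(s,+\infty)$. So there is a real $\eta\in C_c^\infty((s,+\infty))$ with $\int w\eta'=1$. Put $b=\eta e^{Y/2}$.

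For small real $\delta$, define $\psi_\delta=-\tau$ at $z=|z|e^{\ii\vartheta}\ne0$ by
$$-\log|z|^2=Y(\tau)+\delta\,b(\tau)\cos\vartheta,$$
and set $\psi_\delta(0)=-\infty$. The function $\psi_0$ is a convex increasing function of $\log|z|^2$, and is strictly subharmonic where $-\infty<\psi_0<-s$. The difference $\psi_\delta-\psi_0$ is supported in a fixed compact part of that region and tends to $0$ in $C^2$. Hence $\psi_\delta$ is subharmonic for small $\delta$.

Take $M=\{|z|^2<e^{-\lambda T}\}$, $\psi=\psi_\delta$ and $\varphi=\log|z|^2-\psi_\delta$. For $T<t<s$ we have $D_t=\{|z|^2<e^{-\lambda t}\}$, and the inner product of $u\,dz$ and $v\,dz$ is
$$\langle u,v\rangle_\delta=\int_t^{+\infty}\!\!\int_0^{2\pi}(u\bar v)(z_\delta)\,\big(Y'+\delta b'\cos\vartheta\big)\,w\,d\vartheta\,d\tau,$$
where $z_\delta=\exp\big(-\frac12(Y+\delta b\cos\vartheta)+\ii\vartheta\big)$.

\emph{Step 2: expansion of $G$.} For $\delta=0$ we have a Hilbert space of holomorphic functions with orthogonal basis $\{z^k\}$, and
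$$\langle z,z\rangle_0=2\pi I(t),\qquad I(t)=\int_t^{+\infty}wY'e^{-Y}d\tau.$$
The integrand of $\langle u,v\rangle_\delta$ depends on $\delta$ only when $z_\delta$ lies in a compact subset of $D_t$. By Cauchy's estimates, $\langle\cdot,\cdot\rangle_\delta$ is a smooth family of bounded Hermitian forms on this space. In particular the minimizers exist.

The quantity $\langle1,1\rangle_\delta=2\pi\int_t^{+\infty}wY'$ is independent of $\delta$, and is an affine function of $h(t)$ for $t<s$. For $k\ge1$,
$$\frac d{d\delta}\Big|_{\delta=0}\langle z^k,1\rangle_\delta=\int_0^{2\pi}e^{\ii k\vartheta}\cos\vartheta\,d\vartheta\int_s^{+\infty} w\,(be^{-kY/2})'d\tau.$$
This equals $\pi$ for $k=1$ and $0$ otherwise. So $\langle u,1\rangle_\delta=\pi\delta u'(0)+O(\delta^2\|u\|)$ whenever $u(0)=0$. Minimizing the norm of $1+u$ over such $u$, we find
$$F_t=\Big(1-\frac{\delta z}{2I(t)}+O(\delta^2)\Big)dz,\qquad G(t)=2\pi\int_t^{+\infty}wY'-\frac{\pi\delta^2}{2I(t)}+O(\delta^3),$$
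where the first error is measured in norm.

\emph{Step 3: the differential inequality.} Put $J(r)=1/I(h^{-1}(r))$. Insert the expansions in \eqref{strong} with $\theta=\frac12$, divide by $\pi\delta^2/2$, and let $\delta\to0$. For $r=h(t_*)$ and small $a>0$ we get
$$\frac{J(r-a)+J(r+a)}2-J(r)\ge\frac14\Big(1-\frac\Lambda2\Big)\frac{(J(r+a)-J(r-a))^2}{J(r+a)}.$$
Near $r$, the function $J$ is $C^1$, with $J'=\lambda e^{-\lambda h^{-1}}J^2$. Since $t_*$ is a Lebesgue point, $J'$ is differentiable at $r$, and there
$$J''=\frac{2(J')^2}J-\frac{\lambda J'}{w(t_*)}.$$
Letting $a\to0$ gives $\frac12J''\ge(1-\frac\Lambda2)(J')^2/J$ at $r$. This simplifies to
$$\Lambda w(t_*)e^{-\lambda t_*}\ge I(t_*)\ge\int_0^{+\infty}w(s+\epsilon y)\,\Xi'(y)e^{-\Xi(y)}e^{-\lambda(s+\epsilon y)}dy.$$
Let $\lambda\to0$ and then $\epsilon\to0$. As $s$ is a Lebesgue point, $w(s+\epsilon y)\to w(s)$ in $L^1_{loc}$. Since $\int_0^{+\infty}\Xi'e^{-\Xi}=1$, Fatou's lemma gives \eqref{goal}.

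Finally, let $\mathcal L$ be a Borel set of Lebesgue points of full measure. If $\Lambda<1$, applying \eqref{goal} along arbitrarily long chains in $\mathcal L$ between two fixed points contradicts $w>0$. So $\Lambda\ge1$. For $t\notin\mathcal L$, redefine $w(t)$ as $\inf\{w(t'):t'\in\mathcal L,\ t'<t\}$. By \eqref{goal}, the new function is positive and satisfies $w(s)\le\Lambda w(t)$ for all $t<s$. \qed

\subsection{A proof of Remark \ref{examples}}

Let $\mathbb D$ be the unit disc, with coordinate $z$. Consider
$$M_1=\{(z,y)\in\mathbb D\times\mathbb C:|y|^2<1+|z|^2\}$$
and Blanchard's family of tori \cite{Bla}
$$M_2=(\mathbb D\times\mathbb C^2)/\mathbb Z[\ii]^2,$$
where $(a,b)$ acts by $(z,y_1,y_2)\mapsto(z,y_1+a+z\bar b,y_2+b-z\bar a)$. The map $z:M_2\to\mathbb D$ is proper, so $M_2$ is weakly pseudoconvex. The fibre of $M_k$ over $z$ has volume proportional to $(1+|z|^2)^k$.

Take $T=0$, $\psi=\log|z|^2$, $\varphi=0$, $Z_0=\{z=0\}$ and $\mathcal F=z\mathcal O(K_{M_k})$. Let $f$ be the wedge product of the coordinate differentials, and let $w$ be integrable. Expansion in powers of $z$, and of $y$ on $M_1$, shows that $f$ is the minimizer. Hence
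$$G(t)=C\int_t^{+\infty}(1+e^{-s})^kw(s)ds,\qquad\frac{dG}{dh}=-C(1+e^{-t})^k,$$
with $C>0$. So $G(h^{-1}(r))$ is strictly convex. By Theorem \ref{main}, $M_2$ is not K\"ahler. \qed

\section{Proof of Theorem \ref{extension}}\label{sec:ext}

In this section $\tau=-\log|\zeta|^2$, and we may assume $S\neq\emptyset$. Choose a complete K\"ahler metric $\omega\ge\ddb|\zeta|^2$. For a form $\alpha$ of any degree, $|\alpha|^2$ stands for $|\alpha|_\omega^2dV_\omega$.

\subsection{A reduction}

Replace $\varphi$ by $\max\{\varphi,-1/\epsilon\}$, and $w$ by
$$w_\epsilon(t)=\int w(t+y)\varrho_\epsilon(y)dy+\epsilon e^{-t/2}\qquad(t>T-\epsilon),$$
where $\varrho_\epsilon$ is a smooth probability density supported in $(\epsilon,2\epsilon)$. Then $\int_{T-\epsilon}^{+\infty}w_\epsilon\le\int_T^{+\infty}w+o(1)$, and $w_\epsilon\to w$ outside a countable set.

Suppose that the theorem holds for these data. As $\epsilon\to0$, the extensions are bounded in $L^2_{loc}(M\setminus S)$, hence locally uniformly bounded on $M$ by the maximum principle. Montel's theorem and Fatou's lemma then give the general case.

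We may therefore assume that $\varphi$ is locally bounded, and that $w$ is smooth, decreasing and integrable on $(t_1,+\infty)$ for some $t_1<T$, with $w(t)\ge\epsilon e^{-t/2}$. It suffices to prove the estimate with $\int_{t_1}^{+\infty}w$ in place of $\int_T^{+\infty}w$.

\subsection{A twisted estimate in degrees $(n,0)$ and $(n,1)$}

Put
$$W(t)=\int_{t_1}^tw,\qquad V(t)=\int_{t_1}^tW,\qquad q=\frac WV,\qquad\gamma=-q'=\frac{W^2-wV}{V^2}.$$
Since $w$ decreases, $W$ is concave and $W^2=2\int_{t_1}^t wW\ge2wV$. In particular $\gamma\ge0$.

Fix a smooth increasing function $\beta_0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For $t_0>T$ let
$$\beta(t)=\beta_0(t-t_0),\qquad\sigma=\tau-\int_{-\infty}^\tau\beta.$$
The function $\sigma$ is smooth on $M$ and constant near $S$, and $T\le\sigma\le\min\{\tau,t_0+1\}$. Below, $w,W,V,q,\gamma$ are evaluated at $\sigma$ unless another argument is shown, and $\beta,\beta'$ are evaluated at $\tau$.

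As $\tau$ is pluriharmonic outside $S$, we have
\begin{align}
\ddb(-\log V)&=\Gamma\,\ii\,\partial\tau\wedge\db\tau,\qquad\Gamma=\gamma(1-\beta)^2+q\beta',\label{Vcurv}\\
\ddb(-\log W)&\ge\frac wW\beta'\,\ii\,\partial\tau\wedge\db\tau.\label{Wcurv}
\end{align}
The right sides vanish where $\tau\ge t_0+1$, and $|\db\tau|_\omega$ is bounded on the rest of $M$. The weights $We^{-\varphi}$ and $Ve^{-\varphi}$ define equivalent $L^2$ norms. Let $\mathcal K$ be the space of $\db$-closed $L^2$ forms, and let $P_W,P_V$ be the two orthogonal projections onto it.

\begin{Lemma}\label{twist}
Let $p\in\{0,1\}$, and let $A$ be an $(n,p)$ form with $\int_M\beta'|A|^2e^{-\varphi}<+\infty$. Suppose that $x$ is an $L^2$ form of type $(n,p)$ with $P_Wx=0$ and $\db x=P_W(\db\beta\wedge A)$. Then
$$\int_M|x|^2w(\tau)e^{-\varphi}\le W(+\infty)\int_M\beta'|A|^2e^{-\varphi}.$$
\end{Lemma}

\begin{proof}
Write $\db\beta\wedge A=\db x+y$, so that $P_Wy=0$. Since $qV=W$, we have $P_V(qx)=0$ and $P_V(qy)=0$. Now
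$$\db(qx)=\db\tau\wedge\big(q\beta'A-\gamma(1-\beta)x\big)-qy$$
belongs to $\mathcal K$. It is therefore the image under $P_V$ of the first term on the right, and $qx$ is the minimal solution of this $\db$-equation for the weight $Ve^{-\varphi}$.

Apply Lemma \ref{projection} with \eqref{Vcurv} and $\eta=\sqrt\Gamma\,\db\tau$, and then the Cauchy-Schwarz inequality:
$$\int_Mq^2|x|^2Ve^{-\varphi}\le\int_M\frac{|q\beta'A-\gamma(1-\beta)x|^2}\Gamma Ve^{-\varphi}\le\int_M\big(q\beta'|A|^2+\gamma|x|^2\big)Ve^{-\varphi}.$$
All these integrals are finite. The lemma follows from $(q^2-\gamma)V=w(\sigma)\ge w(\tau)$ and $qV\le W(+\infty)$.
\end{proof}

\subsection{Construction of the extension}

Glue local holomorphic extensions of $f\wedge d\zeta$ with a partition of unity. This gives a smooth $(n,0)$ form $\tilde F$ on $M$ such that, near each point of $S$,
\begin{equation}\label{localform}
\tilde F=F_0+\zeta R,
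\end{equation}
where $F_0$ is a holomorphic extension of $f\wedge d\zeta$ and $R$ is smooth. In particular $\db\tilde F=0$ at the points of $S$.

By completeness there are $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$ and $|\db\chi_j|_\omega\le1/j$, equal to $1$ on any given compact set for large $j$. Consider the smooth compactly supported $(n,1)$ form
$$v_j=\db\beta\wedge\chi_j\tilde F/\zeta.$$
It need not be closed. By Lemma \ref{projection} and \eqref{Wcurv}, we can write
\begin{equation}\label{split}
v_j=\db x_j+y_j,\qquad\db x_j=P_Wv_j,\qquad P_Wx_j=0,\qquad P_Wy_j=0.
\end{equation}
Lemma \ref{twist} applies to $x_j$, with $A=\chi_j\tilde F/\zeta$. It applies also to $y_j$, with $A=-\db(\chi_j\tilde F)/\zeta$, because
$$\db y_j=\db v_j=-\db\beta\wedge\db(\chi_j\tilde F)/\zeta$$
is closed and hence equal to its own projection.

Let $\mu$ be a continuous top-degree form with compact support. We claim that
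\begin{equation}\label{shell}
\lim_{t_0\to+\infty}\int_M\beta'|\zeta|^{-2}e^{-\varphi}\mu=2\pi\int_Se^{-\varphi}\frac\mu{\ii\,d\zeta\wedge d\bar\zeta}.
\end{equation}
Use local coordinates $(z',\zeta)$ and substitute $\zeta=e^{-t_0/2}a$. For each $z'$, upper semicontinuity and the mean value inequality show that $\varphi(z',e^{-t_0/2}a)\to\varphi(z',0)$ in $L^1(\{|a|<1\})$. Since $\varphi$ is locally bounded, \eqref{shell} follows by dominated convergence.

Put $C=2\pi W(+\infty)\int_S|f|^2e^{-\varphi}$. At the points of $S$ we have $\db(\chi_j\tilde F)=\db\chi_j\wedge f\wedge d\zeta$. By Lemma \ref{twist} and \eqref{shell}, we can therefore choose $t_0=t_0(j)\ge j$ so large that
$$\int_M|x_j|^2w(\tau)e^{-\varphi}\le C+\frac1j,\qquad\int_M|y_j|^2w(\tau)e^{-\varphi}\le\frac C{j^2}+\frac1j.$$
Since $1/w(\tau)\le1/(\epsilon|\zeta|)$ is locally integrable, $L^2(w(\tau)e^{-\varphi})$ embeds continuously in $L^1_{loc}$. Passing to a subsequence, we get $y_j\to0$ and $x_j\to x$ as currents, where $\int_M|x|^2w(\tau)e^{-\varphi}\le C$.

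Outside $S$ the forms $v_j$ tend to $0$, so \eqref{split} shows that $x$ is holomorphic there. Near a point of $S$, \eqref{localform} gives, for large $j$,
$$v_j=-\db\big((1-\beta)F_0/\zeta\big)+\db\beta\wedge R.$$
As $\beta(\tau)\to0$ boundedly outside $S$, these currents converge to $-\db(F_0/\zeta)$. By \eqref{split}, $x+F_0/\zeta$ is holomorphic near that point.

Hence $F=-\zeta x$ is holomorphic on $M$ and equals $f\wedge d\zeta$ at the points of $S$. Since $c(\tau)|\zeta|^2=w(\tau)$, it satisfies $\int_M|F|^2e^{-\varphi}c(\tau)\le C$. This proves Theorem \ref{extension}. \qed

\subsection{A proof of Corollary \ref{domain}}

Choose a flag of affine subspaces from $H$ to $\mathbb C^n$. The components of their intersections with $\Omega$ are complete K\"ahler. On each component apply Theorem \ref{extension} with $c\equiv1$ and $e^{-T}=(\operatorname{diam}\Omega)^2$, taking the zero extension on components where $\varphi\equiv-\infty$ or where there are no data. In terms of Lebesgue measure, each step costs a factor $\pi(\operatorname{diam}\Omega)^2$. \qed

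\section{Appendix}

\subsection{Some results used in the proofs of Lemmas \ref{L2} and \ref{projection}}

We use Demailly's regularization theorem in the following form.

\begin{Lemma}[{\cite[Theorem 2.3]{DPS}; see \cite[Section 2]{XZ} for the noncompact case}]\label{reg}
Let $u$ be quasi-plurisubharmonic on a Hermitian manifold $(M,\omega)$, with $\ddb u\ge\rho$ for a continuous form $\rho$, and let $\Omega\Subset M$ be open. There are quasi-plurisubharmonic functions $u_\nu$ on $\Omega$ which decrease to $u$, are smooth outside the analytic sets $\{u_\nu=-\infty\}$, and satisfy $\ddb u_\nu\ge\rho-\epsilon_\nu\omega$ with $\epsilon_\nu\to0$.
\end{Lemma}

If $u$ is locally bounded, the $u_\nu$ are smooth. The next lemma requires no completeness. In it, the norms and the projection $P$ onto $\ker\db$ are those of $L^2(\Omega,\omega,e^{-\Phi})$.

\begin{Lemma}\label{core}
Let $(\Omega,\omega)$ be K\"ahler, $\Phi$ a smooth function, $\eta$ a bounded continuous $(0,1)$ form, and $\epsilon>0$. Suppose that
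$$\ii\Theta_E+\ddb\Phi\otimes\mathrm{Id}_E\ge_{Nak}(\ii\,\bar\eta\wedge\eta-\epsilon^2\omega)\otimes\mathrm{Id}_E.$$
Let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $|\db\chi|_\omega\le\epsilon$. For $p\in\{1,2\}$ and an $E$-valued $L^2$ form $\xi$ of type $(n,p-1)$, put $v=\eta\wedge\xi$. Then $Pv=\db u+r$, where
$$\|u\|\le\|\xi\|,\qquad\|r\|\le4\epsilon\|\xi\|+\|(1-\chi)v\|.$$
\end{Lemma}

\begin{proof}
Let $\vartheta$ be the formal adjoint of $\db$. For smooth compactly supported $(n,p)$ forms $\alpha$, the Bochner-Kodaira-Nakano inequality (see \cite{D82}) gives
$$\|(\eta\wedge)^*\alpha\|^2\le\|\db\alpha\|^2+\|\vartheta\alpha\|^2+p\epsilon^2\|\alpha\|^2.$$
For such an $\alpha$, the form $\alpha-P\alpha$ is orthogonal to $\db$ of every test form. Hence $\db P\alpha=0$ and $\vartheta P\alpha=\vartheta\alpha$, and $P\alpha$ is smooth by ellipticity. Applying the inequality to $\chi P\alpha$, we get
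$$\|(\eta\wedge)^*\chi P\alpha\|\le\|\vartheta\alpha\|+4\epsilon\|\alpha\|.$$
Since $\langle Pv,\alpha\rangle=\langle\xi,(\eta\wedge)^*\chi P\alpha\rangle+\langle(1-\chi)v,P\alpha\rangle$, it follows that
$$|\langle Pv,\alpha\rangle|\le\|\xi\|\,\|\vartheta\alpha\|+\big(4\epsilon\|\xi\|+\|(1-\chi)v\|\big)\|\alpha\|.$$
The Hahn-Banach theorem, applied to the pairs $(\vartheta\alpha,\alpha)$, gives $u$ and $r$.
\end{proof}

We shall also use the following observation. Suppose that $\Phi_j\to\Phi$ in $L^1_{loc}$ and almost everywhere, with $\ddb\Phi_j$ locally uniformly bounded below. Then the $\Phi_j$ are locally uniformly bounded above, so $e^{\Phi_j/2}\to e^{\Phi/2}$ in $L^2_{loc}$. Consequently,
\begin{equation}\label{weak}
u_je^{-\Phi_j/2}\rightharpoonup ue^{-\Phi/2}\ \text{ in }L^2\quad\Longrightarrow\quad u_j\to u\ \text{ as currents}.
\end{equation}

\subsection{Proof of Lemma \ref{projection}}

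Take cut-off functions $\chi_j$ as in Section \ref{sec:ext}, and open sets $\Omega_j\Subset M$ containing their supports. Lemma \ref{reg} gives smooth functions $\varphi_j\ge\varphi$ on $\Omega_j$ with $\ddb\varphi_j\ge-j^{-2}\omega$, converging to $\varphi$ in $L^1_{loc}$ and, after passing to a subsequence, almost everywhere.

Put $\Phi_j=\varphi_j+\Phi_0$ and $v=\eta\wedge\xi$, and let $\|\cdot\|_j$ be the norm of $L^2(\Omega_j,e^{-\Phi_j})$. Lemma \ref{core} gives $v=\db u_j+r_j+y_j$ on $\Omega_j$, where
$$\|u_j\|_j\le\|\xi\|,\qquad\|r_j\|_j\to0,\qquad\|y_j\|_j\le\|v\|,$$
and $y_j$ is orthogonal to $\ker\db$ in that space. Extend by zero, and take weak limits $ue^{-\Phi/2}$ and $ye^{-\Phi/2}$ of $u_je^{-\Phi_j/2}$ and $y_je^{-\Phi_j/2}$. By \eqref{weak}, $v=\db u+y$, and $\|u\|\le\|\xi\|$.

If $\alpha\in L^2(M,e^{-\Phi})$ is closed, then $\mathbb I_{\Omega_j}\alpha e^{-\Phi_j/2}\to\alpha e^{-\Phi/2}$ in $L^2$ by dominated convergence. Hence $\langle y,\alpha\rangle=\lim\langle y_j,\alpha\rangle_j=0$. Thus $\db u=Pv$. \qed

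\subsection{Proof of Lemma \ref{L2}}

By Lemma \ref{local}, each $A_i$ belongs to $L^2_{loc}(M)$.

\medskip
\emph{Step 1: reduction to smooth functions of $\tau$.} It suffices to prove the following statement.

\smallskip
$(*)$ \emph{The lemma holds with $M$ in place of $D_{t_1}$, provided that $g$ is a smooth convex function on $\mathbb R$ which is constant near $+\infty$, $b_i\in C_c^\infty((s_i,+\infty))$, and $\gamma=g''>0$ on the supports of the $b_i$.}
\smallskip

To see this, let $\mu$ be the sum of Lebesgue measure and the image under $\tau$ of a smooth positive volume form of finite mass. By Lusin's theorem and smoothing, there are functions $b_{i,k}\in C_c^\infty((s_i,t_2+1))$ and $0\le\gamma_k\in C_c^\infty((t_1,t_2+1))$ which converge $\mu$-almost everywhere to $b_i$ and $\gamma$, and are uniformly bounded on $[t,+\infty)$ for each $t>t_1$.

Fix $0\le\gamma_*\in C_c^\infty(\mathbb R)$ equal to $1$ on $[t_1,t_2+1]$. Define $g_{k,\epsilon}$ by the formula for $g$, with $\gamma_k+\epsilon\gamma_*$ in place of $\gamma$. For fixed $\epsilon>0$, dominated convergence shows that the constants $C_{k,\epsilon}$ attached to these data have a limit at most $C$ as $k\to+\infty$. Choose $k(\epsilon)\to+\infty$ with $C_{k(\epsilon),\epsilon}\le C+\epsilon$.

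As $\epsilon\to0$, the corresponding functions $g_{k,\epsilon}$ and $\beta_{i,k}$ converge to $g$ and $\beta_i$, uniformly on $[t,+\infty)$ for each $t>t_1$. The holomorphic forms given by $(*)$ are then bounded in $L^2_{loc}(D_{t_1})$. Montel's theorem and Fatou's lemma give the lemma.

We turn to $(*)$. A form $H$ satisfying the estimate on $M\setminus X$ lies in $L^2_{loc}(M)$, so it extends across $X$. We may thus assume that $M$ has a complete K\"ahler metric $\omega$. Replacing $\psi$ by $\max\{\psi,-L\}$, with $L$ large, changes none of the quantities in $(*)$. So we may also assume that $\psi$ is locally bounded. Put
$$\Phi=\phi+g(\tau),\qquad\xi=\sum_i\frac{b_i}{\sqrt{g''}}(\tau)A_i,$$
so that $C=\int_M|\xi|^2e^{-\Phi}$.

\medskip
\emph{Step 2: regularization of $\phi$, and cut-off functions.} Take $\chi_j^0\in C_c^\infty(M)$ with $0\le\chi^0_j\le1$ and $|\db\chi_j^0|_\omega\le1/j$, equal to $1$ on any given compact set for large $j$. Let $\Omega_j\Subset M$ be an open neighborhood of its support. By Lemma \ref{reg}, there is a quasi-plurisubharmonic $\phi_j\ge\phi$ near $\overline{\Omega_j}$, smooth outside the analytic set $S_j=\{\phi_j=-\infty\}$, with
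$$\ddb\phi_j\ge\rho-j^{-2}\omega,\qquad\|\phi_j-\phi\|_{L^1(\Omega_j)}\le1/j.$$
For a large constant $a_j$, the function $p_j=-\log(1-\phi_j/a_j)$ satisfies $\|p_j\|_{L^1(\Omega_j)}\le1$ and
$$\ddb p_j\ge-\omega+\ii\,\partial p_j\wedge\db p_j\quad\text{on }\Omega_j\setminus S_j.$$
Since $p_j\to-\infty$ along $S_j$, we have $\ddb p_j\ge-\omega$ on all of $\Omega_j$.

Let $\varrho:\mathbb R\to[0,1]$ be smooth, with $\varrho=0$ on $(-\infty,-3]$, $\varrho=1$ on $[-1,+\infty)$ and $|\varrho'|\le1$. Put $\chi_j=\chi_j^0\varrho(p_j/j)$. Then $\chi_j\to1$ locally in measure. The support of $\chi_j$ lies in some open set $\Omega_j'\Subset\Omega_j\setminus S_j$.

\medskip
\emph{Step 3: regularization of $\psi$.} Apply Lemma \ref{reg} to $\psi$ near $\overline{\Omega_j}$. For a smooth approximant $\psi_j=-\tau_j\ge\psi$, define $U_j$ and $\xi_j$ by the formulas for $U$ and $\xi$, with $\tau_j$ in place of $\tau$. Set
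$$\Phi_j=\phi_j+g(\tau_j),\qquad\eta_j=\sqrt{g''(\tau_j)}\,\db\tau_j.$$
Because $\tau_j\le\tau$, the support of $\beta_i(\tau_j)$ lies in $D_{s_i}$. Hence $U_j$ is smooth, and $\db U_j=\eta_j\wedge\xi_j$.

We have $g'\le0$ and $A_i\in L^2(\Omega_j)$. Moreover $\phi_j$ is bounded on $\Omega_j'$, and $\phi_j\ge\phi$. By dominated convergence, if $\psi_j$ is taken far enough along the approximating sequence, then
\begin{gather*}
\ddb g(\tau_j)\ge\ii\,\bar\eta_j\wedge\eta_j-j^{-2}\omega,\\
\|g(\tau_j)-g(\tau)\|_{L^1(\Omega_j)}+\|U_j-U\|_{L^2(\Omega_j)}\le1/j,\\
\int_{\Omega_j'}\big(|\xi_j|^2e^{-\Phi_j}-|\xi|^2e^{-\Phi}\big)_+\le1/j.
\end{gather*}

\medskip
\emph{Step 4: solving the $\db$-equation with a correcting term.} The closed positive current
$$\omega_j=3\omega+\ddb\big(p_j+g(\tau_j)\big)$$
on $\Omega_j$ is a K\"ahler metric on $\Omega_j'$, where
$$\omega_j\ge\omega+\ii\,\partial p_j\wedge\db p_j+\ii\,\bar\eta_j\wedge\eta_j.$$
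Thus $|\db\chi_j|_{\omega_j}\le2/j$ and $|\eta_j|_{\omega_j}\le1$. By \eqref{curv}, Lemma \ref{core} applies on $(\Omega_j',\omega_j)$, with the weight $\Phi_j$ and $\epsilon=2/j$. As $\db U_j$ is closed, it gives $\db U_j=\db u_j+r_j$, with
$$\|u_j\|^2\le C+\frac1j,\qquad\|r_j\|\le\frac8j\Big(C+\frac1j\Big)^{1/2}+\Big(\int_M(1-\chi_j)^2|\xi|^2e^{-\Phi}+\frac1j\Big)^{1/2}.$$
In particular $\|r_j\|\to0$.

\medskip
\emph{Step 5: letting $j\to+\infty$.} Pass to a subsequence along which $\chi_j\to1$ and $\Phi_j\to\Phi$ almost everywhere, and $\chi_ju_je^{-\Phi_j/2}\rightharpoonup ue^{-\Phi/2}$ in $L^2$. Then $\int_M|u|^2e^{-\Phi}\le C$, and \eqref{weak} shows that $\chi_j(U_j-u_j)\to U-u$ as currents. It remains to see that
$$R_j:=\db\big(\chi_j(U_j-u_j)\big)=\chi_jr_j+\db\chi_j\wedge(U_j-u_j)$$
tends to $0$ as a current.

The $\Phi_j$ are locally uniformly bounded above. So Step 4 gives $\int_K|R_j|^2_{\omega_j}dV_{\omega_j}\to0$ for each compact set $K$. Let $\alpha$ be an $E^*$-valued test form of type $(0,n-1)$ supported in $K$. Then
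$$\Big|\int R_j\wedge\alpha\Big|^2\le\int_K|R_j|_{\omega_j}^2dV_{\omega_j}\int_{\Omega_j'}|\alpha|^2_{\omega_j}dV_{\omega_j}.$$
In this bidegree $|\alpha|^2_{\omega_j}dV_{\omega_j}=\omega_j\wedge\Pi$, where $\Pi$ is a positive $(n-1,n-1)$ test form depending only on $\alpha$. The last integral is therefore at most
$$3\int\omega\wedge\Pi+\int\big(p_j+g(\tau_j)\big)\ddb\Pi,$$
which is bounded in $j$. Hence $R_j\to0$, and $H=U-u$ is holomorphic. This proves $(*)$ and Lemma \ref{L2}. \qed

\end{document}
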